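\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\spc}{\mathrm{Spc}}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of persistence spaces via one homology class]{Stability of persistence spaces via a single homology class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The persistence space of a continuous function with values in $\R^n$ is a multi-parameter counterpart of the persistence diagram. Cerri and Landi proved that the Hausdorff distance between two persistence spaces is at most the uniform distance between the functions. We give a short, self-contained proof of this theorem in its full generality. A point of the first persistence space supplies one homology class. The birth and the death of that class, measured with the second function, locate a nearby point of the second persistence space. The argument needs no representation theorem, no count of points in a box and no interpolation between the functions.
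\end{abstract}

\maketitle

\section{Introduction}

Persistent homology describes a function by recording where the homology classes of its sublevel sets appear and disappear. For a real-valued function the record is the \emph{persistence diagram}, and its usefulness on noisy data rests on the stability theorem of Cohen-Steiner, Edelsbrunner and Harer \cite{CEH}.

For a function $f:X\to\R^n$ with $n>1$, the homology of the sublevel sets has no complete discrete invariant \cite{CZ}. Cerri and Landi \cite{CL} observed that the multiplicities defining a persistence diagram still make sense. They called the resulting multiset the \emph{persistence space} $\spc(f)$. Their main theorem states that
$$
d_H(\spc(f),\spc(g))\le\max_{x\in X}\|f(x)-g(x)\|_\infty
$$
for continuous functions on a compact triangulable space. Their proof has four stages:
\begin{itemize}
\item a study of the discontinuities of persistent Betti numbers;
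\item a representation theorem, which writes these numbers as sums of multiplicities and relies on their right-continuity;
\item a local result, which counts the points near a given one after a small perturbation;
\item a continuation argument along the segment joining $f$ to $g$.
\end{itemize}

For $n=1$ a shorter route to Hausdorff stability is known \cite{CEH,CSGO}, and it can be adapted to $n>1$. It combines the Box Lemma, an inequality between alternating sums of ranks, with a theorem saying that such a sum counts the points of the diagram in a rectangle. The latter is the $k$-Triangle Lemma in \cite{CEH}, and is proved by repeated subdivision of rectangles in \cite{CSGO}. Other one-parameter proofs \cite{BL,Moy,ST} give the stronger bottleneck estimate, but start from barcodes or from matrix reduction. Restricting to a line of $\R^n$ yields stability with a constant that depends on the direction of the line \cite{La}. The Hausdorff stability theorem of \cite{ANSZ} concerns a different object, the barcode of an interval-decomposable module.

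All that the Hausdorff distance requires is the existence of one nearby point, so counting is unnecessary. We express positivity of the multiplicity by the existence of a homology class, which we call a \emph{witness} (Proposition~\ref{criterion}). Inclusions alone turn a witness for $f$ into a witness for $g$. One infimum and one supremum attached to this class then give the coordinates of a point of $\spc(g)$ (Proposition~\ref{locate}). This proves the Stability Theorem~\ref{stability} from the definitions, without using any result of \cite{CL} or any one-parameter stability theorem.

The ingredients have well-known sources. Lemma~\ref{widen} and the chain of inclusions \eqref{chain} are a qualitative form of the Box Lemma \cite{CEH,CSGO}. The infimum is the classical minimax value of a homology class. The supremum is its death under the elder rule, as described by Edelsbrunner and Harer \cite{EH}. The idea of moving points only in the direction $(1,\dots,1)$ comes from \cite{CL}. Our contribution is to show that these notions, applied to a single class, suffice for the theorem. We have not found this argument in the literature.

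\emph{Outline.} Section~\ref{background} sets up the notation. Section~\ref{spaces} recalls persistence spaces and describes their points by witnesses. Section~\ref{main} proves the theorem, and Section~\ref{discussion} comments on the scope of the proof.

\section{Background on multidimensional persistence}\label{background}

We keep the hypotheses of \cite{CL}. The space $X$ is compact and triangulable, and all functions $X\to\R^n$ are continuous. We fix a degree $k$ and a field, and write $H$ for the $k$th \v{C}ech homology with coefficients in that field.

Let $A\subseteq B$ be closed subsets of $X$. The image of $x\in H(A)$ in $H(B)$ is denoted by $x|_B$. A class of $H(B)$ \emph{comes from} $A$ if it equals $x|_B$ for some $x\in H(A)$. These classes form a subspace of $H(B)$, which grows with $A$. In particular, the zero class comes from every $A$, including the empty set.

For $u,v\in\R^n$, the relations $u\preceq v$ and $u\prec v$ mean that $u_i\le v_i$, respectively $u_i<v_i$, for all $i$. A real number $s$ also stands for the vector $(s,\dots,s)$, so that $u+s=(u_1+s,\dots,u_n+s)$. We put
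\begin{gather*}
X^f_u=\{x\in X: f(x)\preceq u\},\qquad D_n^+=\{(u,v): u\prec v\},\\
D_n=\{(u,v): u\preceq v\text{ and }u_j=v_j\text{ for some }j\}.
\end{gather*}
Thus $D_n$ is the boundary of $D_n^+$.\footnote{In the arXiv version of \cite{CL}, whose numbering we follow, $D_n$ is misprinted as a subset of $D_n^+$. The formula for the distance to $D_n$ in Section~4 of that paper shows that the boundary is intended.} For $(u,v)\in D_n^+$, the \emph{persistent Betti number} $\beta_f(u,v)$ is the rank of $H(X^f_u)\to H(X^f_v)$. The following fact is standard (see \cite{CDFFL,CSGO}), and we include its proof for completeness.

\begin{prop}[Finiteness]\label{finite}
The number $\beta_f(u,v)$ is finite whenever $u\prec v$.
\end{prop}

\begin{proof}
By uniform continuity, $X$ has a finite triangulation such that each $f_i$ varies by less than $v_i-u_i$ on each closed simplex. The closed simplices meeting $X^f_u$ form a finite polyhedron $P$ with $X^f_u\subseteq P\subseteq X^f_v$. So the map factors through the finite-dimensional space $H(P)$.
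\end{proof}

\section{Persistence spaces and witnesses}\label{spaces}

We first recall the definitions of \cite[Section~3.2]{CL}, and then restate them in terms of individual homology classes.

\subsection{Multiplicities and cornerpoints}
Let $p=(u,v)\in D_n^+$. Call $\vec e\succ0$ \emph{admissible} for $p$ if $u+\vec e\prec v-\vec e$, and in that case set
\begin{align*}
\mu_{f,\vec e}\,(p)={}&\beta_f(u+\vec e,v-\vec e\,)-\beta_f(u+\vec e,v+\vec e\,)\\
&-\beta_f(u-\vec e,v-\vec e\,)+\beta_f(u-\vec e,v+\vec e\,).
\end{align*}

\begin{defi}[Persistence space]
The \emph{multiplicities} of $p\in D_n^+$ and of a point at infinity $(u,\infty)$, with $u\in\R^n$, are
\begin{align*}
\mu_f(p)&=\min\{\mu_{f,\vec e}\,(p):\vec e\text{ admissible for }p\},\\
\mu_f(u,\infty)&=\min\{\beta_f(u+\vec e,v)-\beta_f(u-\vec e,v):\vec e\succ0,\ v\succ u+\vec e\,\}.
\end{align*}
A point of positive multiplicity is a \emph{cornerpoint} of $f$. It is \emph{proper} if it lies in $D_n^+$. The multiset $\spc(f)$ consists of the cornerpoints, with their multiplicities, and of the points of $D_n$, with infinite multiplicity.
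\end{defi}

Both minima are taken over non-negative integers, as the proof of Proposition~\ref{criterion} shows.

\subsection{Witnesses}

\begin{defi}[Witness]
A \emph{window} $(A,B,C,D)$ is a chain $A\subseteq B\subseteq C\subseteq D$ of closed subsets of $X$. A \emph{witness} for it is a class $x\in H(B)$ such that $x|_D=0$ and $x|_C$ does not come from $A$.
\end{defi}

Informally, a witness is born between $A$ and $B$ and dies between $C$ and $D$. For $p=(u,v)\in D_n^+$ and admissible $\vec e$, the window of interest is
$$
W_f(p;\vec e\,)=\bigl(X^f_{u-\vec e},\,X^f_{u+\vec e},\,X^f_{v-\vec e},\,X^f_{v+\vec e}\bigr).
$$
We say that $(A',B',C',D')$ is \emph{wider} than $(A,B,C,D)$ if
$$
A'\subseteq A\subseteq B\subseteq B'\subseteq C'\subseteq C\subseteq D\subseteq D'.
$$

\begin{lem}[Widening]\label{widen}
If a window has a witness, so does every wider window.
\end{lem}

\begin{proof}
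If $x$ is a witness for $(A,B,C,D)$, take $x|_{B'}$. It vanishes in $D'$. If $x|_{C'}$ came from $A'$, then $x|_C$ would come from $A$.
\end{proof}

\begin{prop}\label{criterion}
The cornerpoints of $f$ are characterized as follows.
\begin{enumerate}
\item[$(i)$] A point $p\in D_n^+$ is a cornerpoint if and only if $W_f(p;\vec e\,)$ has a witness for every admissible $\vec e$. It suffices that $W_f(p;\eta)$ have a witness for all sufficiently small real $\eta>0$.
\item[$(ii)$] A point $(u,\infty)$ is a cornerpoint if and only if, for every real $\eta>0$, some class of $H(X)$ comes from $X^f_{u+\eta}$ but not from $X^f_{u-\eta}$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ Write $W_f(p;\vec e\,)=(A,B,C,D)$. Let $I_A\subseteq I_B$ be the images of $H(A)$ and $H(B)$ in $H(C)$, which are finite-dimensional by Proposition~\ref{finite}. Let $K$ be the kernel of $H(C)\to H(D)$. The rank--nullity formula for the restrictions of this map to $I_B$ and $I_A$ gives
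$$
\mu_{f,\vec e}\,(p)=\dim(I_B\cap K)-\dim(I_A\cap K)\ge0.
$$
This number is positive exactly when $I_B\cap K\not\subseteq I_A$, that is, when there is a witness. The second assertion follows from Lemma~\ref{widen}, since $W_f(p;\vec e\,)$ is wider than $W_f(p;\eta)$ for $0<\eta\le\min_ie_i$.

$(ii)$ The difference $\beta_f(u+\vec e,v)-\beta_f(u-\vec e,v)$ is non-negative. It is positive exactly when some class of $H(X^f_v)$ comes from $X^f_{u+\vec e}$ but not from $X^f_{u-\vec e}$. For necessity, take $\vec e=\eta$ and $v$ so large that $X^f_v=X$. For sufficiency, given $\vec e$ and $v$, put $\eta=\min_ie_i$ and choose $x\in H(X^f_{u+\eta})$ such that $x|_X$ does not come from $X^f_{u-\eta}$. Then the image of $x$ in $H(X^f_v)$ comes from $X^f_{u+\vec e}$ but not from $X^f_{u-\vec e}$.
\end{proof}

\section{Stability of persistence spaces}\label{main}

Distances are measured by $\|(u,v)-(u',v')\|_\infty=\max\{\|u-u'\|_\infty,\|v-v'\|_\infty\}$. Two points at infinity $(u,\infty)$ and $(u',\infty)$ are at distance $\|u-u'\|_\infty$, and they are infinitely far from all points of $D_n^+\cup D_n$. Let $d_H$ be the associated Hausdorff distance.

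\begin{thm}[Stability Theorem {\cite[Theorem~4.1]{CL}}]\label{stability}
Any two continuous functions $f,g:X\to\R^n$ satisfy
$$
d_H(\spc(f),\spc(g))\le\max_{x\in X}\|f(x)-g(x)\|_\infty.
$$
\end{thm}

The proof rests on the fact that a witness for a window of any size locates a cornerpoint within that window.

\begin{prop}\label{locate}
Let $p=(u,v)$ and $r>0$ satisfy $u+r\prec v-r$. If $W_g(p;r)$ has a witness, then $(u+b,v+d)$ is a cornerpoint of $g$ for some $b,d\in[-r,r]$.
\end{prop}

\begin{proof}
Put $A_s=X^g_{u+s}$ and $C_t=X^g_{v+t}$, and let $x\in H(A_r)$ be the witness. For $t\ge-r$, define the birth time of $x$ as seen in $C_t$ by
$$
\varphi(t)=\inf\{s\le r:\ x|_{C_t}\text{ comes from }A_s\}\in[-\infty,r].
$$
The function $\varphi$ is non-increasing. Since $x$ is a witness, $\varphi(-r)\ge-r$ and $\varphi(r)=-\infty$. Hence the numbers
$$
b=\varphi(-r),\qquad d=\sup\{t\ge-r:\ \varphi(t)=b\}
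$$
both lie in $[-r,r]$. We show that $q=(u+b,v+d)$ is a cornerpoint.

Take any $\eta>0$ with $u+r+\eta\prec v-r-\eta$. By the definition of $d$, we have $\varphi(t)=b$ for some $t\in[d-\eta,d]$ with $t\ge-r$, whereas $\varphi(d+\eta)<b$. The first fact gives $y\in H(A_{b+\eta})$, and the second gives $s\in[b-\eta,b)$ and $z\in H(A_s)$, such that
$$
y|_{C_t}=x|_{C_t},\qquad z|_{C_{d+\eta}}=x|_{C_{d+\eta}}.
$$
The class $y-z|_{A_{b+\eta}}$ vanishes in $C_{d+\eta}$. Its image in $H(C_t)$ is $x|_{C_t}-z|_{C_t}$. This does not come from $A_s$, because $z|_{C_t}$ does and $x|_{C_t}$ does not, as $s<\varphi(t)$. So we have a witness for $(A_s,A_{b+\eta},C_t,C_{d+\eta})$. By Lemma~\ref{widen}, the wider window
$$
W_g(q;\eta)=(A_{b-\eta},A_{b+\eta},C_{d-\eta},C_{d+\eta})
$$
has a witness too. Proposition~\ref{criterion}$(i)$ completes the proof.
\end{proof}

The next example shows why $d$ is the time of the first drop of $\varphi$, rather than the time at which $x$ vanishes.

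\begin{example}
Let $n=1$ and $k=0$. Let $X$ be a path with consecutive vertices $a_0,\dots,a_4$, and let $g$ take the values $-3,10,0,9,1$ there and be linear on the edges. The proper cornerpoints are $(0,10)$ and $(1,9)$. For $p=(0,10)$ and $r=2$, the class $x=[a_4]-[a_0]$ is a witness. It appears at level $1$ and vanishes at level $10$, but $(1,10)$ is not a cornerpoint. The function $\varphi$ equals $1$ on $[-2,-1)$, $0$ on $[-1,0)$ and $-\infty$ afterwards. So $b=1$ and $d=-1$, which gives the cornerpoint $(1,9)$.
\end{example}

At infinity only the birth time is needed.

\begin{prop}\label{locateinf}
Let $r>0$, and suppose that $x\in H(X)$ comes from $X^g_{u+r}$ but not from $X^g_{u-r}$. Then $(u+b,\infty)$ is a cornerpoint of $g$ for some $b\in[-r,r]$.
\end{prop}

\begin{proof}
Take $b=\inf\{s: x\text{ comes from }X^g_{u+s}\}\in[-r,r]$. For every $\eta>0$, the class $x$ comes from $X^g_{u+b+\eta}$ but not from $X^g_{u+b-\eta}$, so Proposition~\ref{criterion}$(ii)$ applies.
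\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
Let $\eps=\max_{x\in X}\|f(x)-g(x)\|_\infty$, so that $X^f_w\subseteq X^g_{w+\eps}$ and $X^g_w\subseteq X^f_{w+\eps}$ for all $w\in\R^n$. Fix $\delta>0$ and put $r=\eps+\delta$. Since $\delta$ is arbitrary and the statement is symmetric in $f$ and $g$, it suffices to show that each $p\in\spc(f)$ is within distance $r$ of a point of $\spc(g)$.

Suppose first that $p=(u,v)\in D_n^+\cup D_n$, and let $m=\min_i(v_i-u_i)$. If $m\le2r$, the point $(u+\frac m2,v-\frac m2)\in D_n$ will do. Otherwise $p$ is a proper cornerpoint with $u+r\prec v-r$, and $W_f(p;\delta)$ has a witness by Proposition~\ref{criterion}$(i)$. The inclusions
\begin{equation}\label{chain}
X^g_{u-r}\subseteq X^f_{u-\delta}\subseteq X^f_{u+\delta}\subseteq X^g_{u+r}\subseteq
X^g_{v-r}\subseteq X^f_{v-\delta}\subseteq X^f_{v+\delta}\subseteq X^g_{v+r}
\end{equation}
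say that $W_g(p;r)$ is wider than $W_f(p;\delta)$. So it has a witness by Lemma~\ref{widen}, and Proposition~\ref{locate} provides the required point.

Suppose now that $p=(u,\infty)$. By Proposition~\ref{criterion}$(ii)$, some class of $H(X)$ comes from $X^f_{u+\delta}\subseteq X^g_{u+r}$ but not from $X^f_{u-\delta}\supseteq X^g_{u-r}$. Proposition~\ref{locateinf} provides the required point.
\end{proof}

\begin{rem}
The theorem does not require it, but we also recover the fact that each $p\in\spc(f)$ has a point of $\spc(g)$ at distance at most $\eps$ \cite[Propositions~4.5 and~4.8]{CL}. Choose $q_j\in\spc(g)$ with $\|p-q_j\|_\infty\le\eps+1/j$. A subsequence converges to some $q$ with $\|p-q\|_\infty\le\eps$. If $q\in D_n$, we are done. If $q\in D_n^+$ and $\eta$ is admissible for $q$, take $j$ with $\|q-q_j\|_\infty\le\eta/2$. Then $q_j$ is a proper cornerpoint and $W_g(q;\eta)$ is wider than $W_g(q_j;\eta/2)$, so $q$ is a cornerpoint. If $q$ is at infinity, the class that Proposition~\ref{criterion}$(ii)$ gives for $q_j$ and $\eta/2$ serves for $q$ and $\eta$.
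\end{rem}

\section{Discussion}\label{discussion}

Ranks enter the proof only in Propositions~\ref{finite} and~\ref{criterion}, where the definition of multiplicity is translated into a statement about classes. Section~\ref{main} uses only that translation and the fact that $H$ is a functor to vector spaces. Neither the right-continuity of $\beta_f$ nor the continuity axiom of \v{C}ech homology is involved. The same proof therefore applies word for word to singular homology with field coefficients.

The number of parameters plays no role either. The sets $A_s$ and $C_t$ in Proposition~\ref{locate} lie along two parallel lines of $\R^n$, in general distinct. The argument uses only that the two families increase and that, in the relevant range, every $A_s$ is contained in every $C_t$. For $n=1$ it proves the Hausdorff stability of persistence diagrams of continuous functions with no tameness assumption.

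Finally, a witness certifies that a multiplicity is positive but does not compute it. The argument thus gives neither the Representation Theorem of \cite{CL}, which is of independent interest, nor a matching that respects multiplicities. Theorem~\ref{stability} needs neither of them.

\end{document}
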